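# Expectation values of descendent fields of arbitrary level in the Bullough–Dodd model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reflection relations for the vacuum expectation values of descendent fields in the Bullough–Dodd model are solved at every level. The solution is a Wick pairing, with explicit covariances, of two convergent products of Liouville reflection matrices. It contains the known second and third level results, and gives predictions for descendents of any level in perturbed minimal models.

## 1 Introduction

The short-distance expansion of a correlation function in a perturbed conformal field theory (CFT) requires the vacuum expectation values (VEVs) of all local fields. In integrable models the VEVs of exponential fields follow from reflection relations [1], a method extended to descendent fields in [2]. For the sine-Gordon model all levels are now covered by the fermionic basis [3], which diagonalizes these relations [4].

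Much less is known for the Bullough–Dodd (BD) model,
$$
\mathcal A_{BD}=\int d^2x\Big[\frac1{16\pi}(\partial_\nu\varphi)^2+\mu e^{b\varphi}+\mu' e^{-b\varphi/2}\Big].
$$
Baseilhac and Stanishkov obtained the VEVs at level two [5] and level three [6]. There the relations are scalar, because only one field survives modulo the integrals of motion. At level four they become a matrix difference equation. To our knowledge no level above three has been solved.

Here we give a solution for all levels, eqs. (5) and (6). We prove that it satisfies both reflection relations, vanishes on the image of the integrals of motion, and has poles only on the reflection orbits of the Kac values. The relative normalization of the levels is fixed by resonance conditions. As in [2, 5, 6], the identification of such a minimal solution with the VEV of the field theory is a bootstrap hypothesis.

The proof uses several earlier ideas. Litvinov and Vilkoviskiy [7] interpreted the two BD reflections as boundary matrices for the affine Yangian. We realize the Fock space in a shuffle bimodule, as in [8], and use signed shuffle modules, as in [9]. Jackson sums for boundary difference equations appear in [10], and the passage from rational to trigonometric functions follows the strategy of [11]. Gamma factors similar to ours occur in the connection problem solved in [12].

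## 2 VEVs of the descendent fields of arbitrary level

We normalize $\langle\varphi(z)\varphi(0)\rangle=-2\log z\bar z$ and write
$$
Q=b+\frac1b,\quad Q'=\frac b2+\frac2b,\quad h=6+3b^2,\quad \delta=Q+Q'=\frac h{2b},\quad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)} .
$$
Chiral descendents are polynomials $P$ in $x_n=\partial^n\varphi/(n-1)!$, graded by the level $N$. We seek the bilinear form
$$
G(a;P,\bar P)=\langle P(x)\bar P(\bar x)\,e^{a\varphi}\rangle/\langle e^{a\varphi}\rangle ,
$$
which vanishes unless the two levels agree.

The model perturbs two Liouville theories, with background charges $q=Q$ and $q=-Q'$. Their Virasoro generators act by
$$
L_{-n}(a,q)=\Big(a+\frac{n-1}2q\Big)x_n-\frac14\sum_{i+j=n}x_ix_j+\sum_k k\,x_{n+k}\frac{\partial}{\partial x_k}.
$$
The reflection matrix $R_q(a)$ is defined by $R_q(a)1=1$ and $R_q(a)L_{-n}(a,q)=L_{-n}(q-a,q)R_q(a)$. At each level it is a finite matrix, rational in $a$, with poles at Kac values. The reflection relations [2, 5] are
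$$
G(a;P,\bar P)=G\big(q-a;R_q(a)P,R_q(a)\bar P\big),\qquad q=Q,\,-Q'. \tag{1}
$$

Let $\vartheta$ be the automorphism $x_n\to-x_n$, and put $v=a-q/2$. For a partition $\lambda$ of $N$ with $l$ parts,
$$
L_{-\lambda}1=v^{l}\big[x_\lambda+(\tfrac12Nq\,x_\lambda+w_\lambda)/v+O(v^{-2})\big],
$$
with $w_\lambda$ independent of $q$. Also, $\vartheta L_{-n}(q-a,q)\vartheta$ is obtained from $L_{-n}(a,q)$ by $q\to-q$ at fixed $v$. Hence
$$
R_q(a)=\vartheta\big(1-qN/a+O(a^{-2})\big). \tag{2}
$$
Two successive reflections translate $a$ by $-\delta$ or by $+\delta$:
$$
T(a)=R_{-Q'}(Q-a)R_Q(a),\qquad \bar T(a)=T(a+\delta)^{-1}.
$$
By (2), the following products converge locally uniformly away from the poles of their factors:
$$
\begin{aligned}
\Omega(a)&=\lim_{k\to\infty}k^{-N}\,T(a-k\delta)\cdots T(a-\delta)T(a),\\
\bar\Omega(a)&=\lim_{k\to\infty}k^{-N}\,\bar T(a+k\delta)\cdots\bar T(a+\delta)\bar T(a).
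\end{aligned} \tag{3}
$$

Finally, let $C$ be the Wick pairing with covariances $c_n$:
$$
C\Big(\prod_n x_n^{k_n},\prod_n x_n^{l_n}\Big)=\prod_n\delta_{k_n,l_n}\,k_n!\,c_n^{k_n}. \tag{4}
$$

**Theorem.** *For generic $b$ and any constant $\Lambda$, let*
$$
G(a;P,\bar P)=C\big(\Omega(a)P,\ \bar\Omega(a)\bar P\big), \tag{5}
$$
$$
c_n=\frac{4\delta^2\Lambda^n}{n}\;\frac{1-2\cos(\pi n/3)}{\gamma(nb^2/h)\,\gamma(2n/h)}\;\frac{\Gamma^2\big(\frac{n+1}2\big)}{\Gamma^2\big(\frac{n+3}6\big)} . \tag{6}
$$
*Then, at every level:*

1. *$G$ is symmetric in $P,\bar P$ and satisfies both relations (1).*
2. *$G$ vanishes if $P$ or $\bar P$ is in the image of a local integral of motion $I_s$, $s\equiv\pm1 \pmod 6$.*
3. *$G$ is meromorphic in $a$, with poles only on the orbits of the Kac values under the two reflections. It is $O(|a|^{-2N})$ at infinity in vertical strips of $a/\delta$.*

Part 3 follows from (2) and (3).

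For part 2, recall that the density of $I_s$ belongs to both Virasoro algebras modulo total derivatives [13]. So $I_s$ commutes with the reflections. It is polynomial in $a$, of degree at most $s$, and the coefficient of $a^s$ is proportional to $x_s$. Thus $\Omega I_s\propto x_s\Omega$ and $\bar\Omega I_s\propto x_s\bar\Omega$. Since $c_s=0$, part 2 follows.

For part 1, the definition (3) gives
$$
\Omega(q-a)R_q(a)=\vartheta\bar\Omega(a),\qquad \bar\Omega(q-a)R_q(a)=\vartheta\,\Omega(a), \tag{7}
$$
for both values of $q$. As $C$ is $\vartheta$-invariant, part 1 is equivalent to the statement that
$$
\Pi(a)=\Omega(a)\bar\Omega(a)^{-1}\quad\text{is self-adjoint with respect to } C. \tag{8}
$$
We prove (8) in Section 3.

The physical value of the constant is
$$
\Lambda=\left[\frac{m\,\Gamma(1+b^2/h)\,\Gamma(1+2/h)}{2\sqrt3\,\Gamma(1/3)}\right]^2, \tag{9}
$$
where $m$ is the particle mass. Let us compare with the known results.

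**Levels two and three.** Modulo $L_{-1}$ we have
$$
L_{-2}1\equiv\frac{4a^2+2aq+1}{4a}\,x_2,\qquad L_{-3}1\equiv\frac{a^2+aq+1}{a}\,x_3,
$$
with $x_2\equiv-ax_1^2$ and $x_3\equiv a^2x_1^3/4$. The products (3) are then Euler products. At level two they reproduce the formula of [5], whose normalization fixes $\Lambda^2$. At level three $c_3=4\delta^2\Lambda^3$, and with $y=a/\delta$,
$$
\begin{aligned}
G(a;x_1^3,x_1^3)=-\frac{(4\Lambda)^3}{a^2}\;&\gamma(\tfrac13+y)\,\gamma(y-\tfrac{b^2}h)\,\gamma(y-\tfrac4h)\,\gamma(y+\tfrac{4-b^2}h)\\
\times\;&\gamma(\tfrac13-y)\,\gamma(-y-\tfrac2h)\,\gamma(-y-\tfrac{2b^2}h)\,\gamma(-y+\tfrac{2b^2-2}h).
\end{aligned}
$$
This is the result of [6], including its prefactor, of which only the sign was still free.

**Level four.** Modulo $L_{-1}$, with $p=a+q/2$,
$$
\begin{aligned}
L_{-4}1&\equiv-\tfrac14x_2^2+\Big(a+\frac{3q}2+\frac3{2a}\Big)x_4,\\
L_{-2}^21&\equiv\Big(p^2+\frac p{2a}+\frac3{16a^2}\Big)x_2^2+\Big(2p+\frac3{2a}-\frac{3p}{a^2}-\frac9{8a^3}\Big)x_4 .
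\end{aligned}
$$
If $U_q(a)$ has these two columns, then $R_q(a)=U_q(q-a)U_q(a)^{-1}$ and $C=\mathrm{diag}(2c_2^2,c_4)$.

At $b^2=2$ there is an independent test, since $Q=Q'$ and (1) becomes the sinh-Gordon problem. The two fermionic vectors of [4] diagonalize $\Pi$ with distinct eigenvalues. At large $a$ they tend to multiples of $x_2^2\pm\frac43(b-1/b)x_4$. Their orthogonality requires $c_4=\frac94c_2^2$. Formula (6) gives $c_2=18\cdot2^{-2/3}\Lambda^2$ and $c_4=729\cdot2^{-4/3}\Lambda^4$, in agreement.

## 3 Solution of the reflection relations

### 3.1 A two-parameter family

Let $\epsilon_1+\epsilon_2+\epsilon_3=0$, $\nu=\epsilon_3/2$ and $\eta_k=\nu-\epsilon_k/2$. On polynomials in $p_1,p_2,\dots$ define
$$
\ell_n(u,\eta)=(u+n\eta)p_n-\frac{\epsilon_1\epsilon_2}2\sum_{i+j=n}p_ip_j+\sum_k k\,p_{n+k}\frac\partial{\partial p_k}.
$$
Let $R_\eta(u)$ fix $1$ and intertwine $\ell_n(u,\eta)$ with $\ell_n(-u,\eta)$. The translation $u\to u+1$ is
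$$
T(u)=R_{\eta_1}(-u-1)\,R_{-\eta_2}(u+\tfrac12)=1+6\nu N/u+O(u^{-2}).
$$
Define $\Omega$, $\bar\Omega$ and $\Pi$ as before, with $k^{-6\nu N}$ in place of $k^{-N}$. The BD model is the line $\nu=1/6$:
$$
\epsilon_1=-\frac2h,\qquad\epsilon_2=-\frac{b^2}h,\qquad u=-\frac{a+Q'/2}{\delta},\qquad p_n=-\delta\,x_n . \tag{10}
$$
These matrices are meromorphic in $u$ and $\epsilon$. We may therefore work at generic parameters, with $\nu$ in any real interval.

Let $(\,,\,)$ be the bilinear form with $(1,1)=1$ and $p_n^\dagger=-\frac{n}{\epsilon_1\epsilon_2}\partial/\partial p_n$. Under (10), $(x_n,x_n)=-2n$. Write $\vee$ for the substitution $\epsilon_k\to-\epsilon_k$. Taking adjoints changes the Virasoro action with parameters $(u,\eta)$ into the one with $(u,-\eta)$. So $R_{-\eta}(u)=(R_\eta(u)^\dagger)^{-1}$, and
$$
\Omega^\vee=(\Omega^\dagger)^{-1},\qquad\Pi^\vee=(\Pi^\dagger)^{-1}. \tag{11}
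$$
We shall relate $\Pi^\vee$ to $\Pi$ in a second way, and compare.

### 3.2 Reflections in the shuffle algebra

Put $t_{ij}=t_i-t_j$ and $\zeta(s)=\prod_{k=1}^3(1+\epsilon_k/s)=1+O(s^{-2})$. Symmetric functions are multiplied by
$$
(g*g')(t)=\sum_{I\sqcup J}g(t_I)\,g'(t_J)\prod_{i\in I,\,j\in J}\zeta(t_{ij}).
$$
For a function $\phi$ of one variable, $g\mapsto g^\phi=g\prod_i\phi(t_i)$ is a homomorphism.

Let $J_1=1$ and $W_1=t_1$, regarded as functions of one variable. Set
$$
J_{n+1}=\tfrac1n[W_1,J_n],\qquad W_n=\tfrac1n(t_1+\dots+t_n)J_n .
$$
For example, $J_2=2\epsilon_1\epsilon_2\epsilon_3/t_{12}^2$. Under the Schiffmann–Vasserot isomorphism the $J_n$ become power sums, and one has [14]
$$
[J_m,J_n]=0,\qquad[W_m,J_n]=nJ_{m+n}. \tag{12}
$$

Let $K_n=\prod_{i<j}(1-\epsilon_1^2/t_{ij}^2)$. Sum the residues in $w$ of
$$
w^l\prod_{j=1}^{n+1}\frac{(w-t_j+\epsilon_2)(w-t_j+\epsilon_3)}{(w-t_j)(w-t_j-\epsilon_1)},\qquad l=0,1 .
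$$
This gives $[J_1,K_n]=0$ and $[W_1,K_n]=\epsilon_1\big(J_1*K_n-(n+1)K_{n+1}\big)$. Solving the recursion,
$$
K(z)=\sum_nz^nK_n=\exp_*\sum_n\frac{(-1)^{n-1}z^n}{n\,\epsilon_1^{n-1}}J_n . \tag{13}
$$
In particular $J_n$ is translation invariant and even under $t\to-t$.

Introduce
$$
\phi_\pm(t)=(t-u\mp\nu)(t+u-\nu),\qquad A=\phi_+/\phi_- .
$$
Note that $\phi_+$ is even in $u$ and $\phi_-$ is even in $t$. Define a linear map $f_u$ by the generating function
$$
f_u\big[e^{\sum\alpha_np_n}\big]=\exp_*\Big(\sum\alpha_nJ_n^A\Big)*\exp_*\Big(-\sum\alpha_nJ_n\Big). \tag{14}
$$
For $k=1$ or $2$, let $r_k(t)=1+\epsilon_k/(2t)$ and
$$
\beta(g)=\sum_{\sigma_i=\pm1}g(\sigma t)\prod_ir_k(\sigma_it_i)\prod_{i<j}\zeta(\sigma_it_i+\sigma_jt_j),\qquad
\iota_u(P)=\beta\big(f_u[P]^{\phi_-}\big). \tag{15}
$$

**Lemma 1.** $\ \iota_{-u}R_{\eta_k}(u)=\iota_u$.

*Proof.* The factor $\zeta(t_i-t_j)\zeta(t_i+t_j)$ is even in $t_j$. So $\beta(g*g')$ depends on $g'$ only through $\beta(g')$, and we denote it by $g\cdot\beta(g')$.

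For $n=1,2$ put $X_n=W_n-\frac n2\epsilon_kJ_n$ and $Y_n=X_n+2n\nu J_n$. We need two identities:
$$
\beta(X_n)=0,\qquad
Y_n^A=X_n+(u+n\eta_k)f_u[p_n]-\delta_{n,2}\frac{\epsilon_1\epsilon_2}2f_u[p_1^2]. \tag{16}
$$
Both are immediate for $n=1$. For $n=2$, summing over the four signs gives
$$
(t_1^2-t_2^2)^2\,\beta(X_2)=-4\epsilon_1\epsilon_2\epsilon_3\prod_{l}(\epsilon_k-\epsilon_l)=0 .
$$
Multiplied by $t_{12}^2\prod_i(t_i-u+\nu)$, the two sides of the second identity differ by a multiple of $\prod_l(\epsilon_l-\epsilon_3)=0$.

Now move $Y_n^A$ through the first factor of (14), apply (16), and move $X_n$ through the second factor. By (12),
$$
Y_n^A*f_u[P]=f_u[\ell_n(u,\eta_k)P]+f_u[P]*X_n .
$$
Twist by $\phi_-$ and apply $\beta$. The last term drops out because $\phi_-$ is even in $t$, leaving
$$
\iota_u(\ell_nP)=Y_n^{\phi_+}\cdot\iota_u(P),\qquad n=1,2. \tag{17}
$$
The operators on the right are even in $u$. For generic $u$, $\ell_1$ and $\ell_2$ generate the whole space from $1$. ∎

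We also need a cluster expansion. Write $\langle s\rangle=1+|s|$, and keep the $t_{ij}$ a fixed distance from zero.

**Lemma 2.** *The generating function (14) is a sum, over set partitions of the variables, of products of connected functions. On a block $B$ of size $n$ the connected function is*
$$
f^c=\sum_{\emptyset\ne I\subset B}f^c_I\prod_{i\in I}\big(A(t_i)-1\big),\qquad\sum_{i\in B}f^c_{\{i\}}=n\alpha_nJ_n .
$$
*The coefficients of $f^c_I$ are independent of $u$ and bounded by a constant times $\sum_{\rm trees}\prod_{(ij)}\langle t_{ij}\rangle^{-2}$, the sum being over spanning trees of $B$.*

*Proof.* First allow independent parameters in the two exponentials. If each exponential is a product of factors $K(z_r)$, then (14) is the partition function of a gas of coloured particles with pair weights $1+O(t_{ij}^{-2})$. Its Mayer expansion gives the decomposition and the bound.

By (13) such parameter values are Zariski dense. Each coefficient is thus a finite linear combination of these special cases, and the bound persists.

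For opposite parameters and constant $A$, (14) equals $\exp_*\sum\alpha_n(A^n-1)J_n$. So the term $I=\emptyset$ vanishes, and the terms linear in $A-1$ are as stated. ∎

### 3.3 Jackson sums

A double sign inside a function denotes the product over both signs. Define
$$
D(s)=\prod_{k=1}^3\frac{\Gamma(1\pm s)}{\Gamma(1-\epsilon_k\pm s)},\qquad
H(y)=\frac1{\Gamma(1+\nu\pm y)},\qquad
B_k(t)=\frac{r_k(t)\,\Gamma(1\pm t)}{\Gamma(1-\frac{\epsilon_k}2\pm t)} .
$$
The functions $D$, $H$ and $B_k/r_k$ are even. The functions $D(s)\zeta(s)$, $(s-\nu)H(s)$ and $B_k(s)$ are invariant under $s\to-1-s$. Put
$$
\Phi=\prod_iB_1(t_i)B_2(-t_i-\tfrac12)\,H(t_i\pm u)\,\phi_-(t_i)\prod_{i<j}D(t_i\pm t_j)\,\zeta(t_i+t_j).
$$

Fix $\tau\in\mathbb C^N$ with $2\tau_i,\ \tau_i\pm\tau_j\notin\mathbb Z$. Let $\omega$ be a smooth even function of compact support, equal to $1$ near $0$. Consider the functional
$$
\Psi_{\mathcal L}(u)P=\sum_{t_i\in\{\tau_i,-\tau_i\}+\mathbb Z}\Phi\,f_u[P]\prod_i\omega(\mathrm{Re}\,t_i/\mathcal L). \tag{18}
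$$
Summing over signs first turns the summand into $\iota_u(P)$, with $k=1$, times a function even in $u$. Lemma 1 therefore gives
$$
\Psi_{\mathcal L}(-u)R_{\eta_1}(u)=\Psi_{\mathcal L}(u). \tag{19}
$$

The substitution $t_i\to-\frac12-t_i$, $u\to-\frac12-u$ reverses the order of shuffle products. Up to the sign $(-1)^N$, it maps the summand to one of the same form, with $P\to\vartheta P$ and $B_1\leftrightarrow B_2$. Hence, if the cutoff is centred at $-\frac12$, the sum is instead invariant under $R_{-\eta_2}(u+\frac12)$.

To evaluate (18) we need trigonometric objects, marked by a tilde. Obtain $\tilde\zeta$ and $\tilde K_n$ by replacing each linear factor $s$ in $\zeta$ and $K_n$ by $\sin\pi s$. Define $\tilde J_n$ by (13), in the shuffle algebra of $\tilde\zeta$ and without the factor $\epsilon_1^{n-1}$. The $\tilde J_n$ commute and are algebraically independent [15]. Set
$$
\tilde\phi_\pm(t)=\pi^{-2}\sin\pi(t-u\mp\nu)\,\sin\pi(t+u-\nu),\qquad
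\tilde r(t)=\frac{\sin\pi(t+\frac{\epsilon_1}2)\cos\pi(t+\frac{\epsilon_2}2)}{\sin\pi t\,\cos\pi t},
$$
where the signs in $\tilde\phi_\pm$ are correlated as in $\phi_\pm$. Let $\tilde\beta$ be (15) with $\tilde r$ and $\tilde\zeta$, and put
$$
\tilde\iota_u\big(e^{\sum\alpha_np_n}\big)=\tilde\beta\Big(\exp_*\big(\textstyle\sum w_n\alpha_n\tilde J_n^{\tilde\phi_+}\big)*\exp_*\big(\sum\alpha_n\tilde J_n^{\tilde\phi_-}\big)\Big),\qquad w_n=-\frac{\cos\pi n\nu}{\cos3\pi n\nu}.
$$
All ingredients are invariant under $(\epsilon,u,t)\to(-\epsilon,-u,-t)$, and $\tilde\iota_u(P)$ is even in $t$. Thus
$$
\tilde\iota^{\,\vee}_u=\tilde\iota_{-u}. \tag{20}
$$

The Appendix proves the summation formula
$$
\sum_{d\in\mathbb Z^n/\mathbb Z(1,\dots,1)}J_n(t+d)\prod_{i<j}D(t_{ij}+d_i-d_j)=g_n\,\tilde J_n(t), \tag{21}
$$
$$
g_n=\epsilon_1^{n-1}\left[\frac{\Gamma(1-\epsilon_2)\Gamma(1-\epsilon_3)}{\Gamma(1+\epsilon_1)}\right]^n\frac{\Gamma(1+n\epsilon_1)}{\Gamma(1-n\epsilon_2)\Gamma(1-n\epsilon_3)} .
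$$

**Lemma 3.** *Let $e=-2\nu$ satisfy $0<3Ne<1$. Then*
$$
\lim_{\mathcal L\to\infty}\Psi_{\mathcal L}(u)P=\tilde\iota_u\big(M\Omega(u)P\big)(\tau),
$$
*where $M$ is the automorphism $p_n\to M_np_n$ with*
$$
M_n=-g_n\,\frac{\Gamma(\frac12-n\nu)\,\Gamma(1-2n\nu)}{\Gamma(\frac12-3n\nu)} .
$$

*Proof. Bounds.* On the lattice the two-body factors of $\Phi$ are bounded. The one-body factor is $O\big((\langle t\rangle\langle t-u\rangle\langle t+u\rangle)^e\big)$. Each factor $A-1$ contributes a further $O(\langle t-u\rangle^{-1})$, its pole being cancelled by $\phi_-$.

In a block of Lemma 2, move all one-body weights to a vertex carrying $A-1$. This costs at most $\langle t_{ij}\rangle^{3Ne}$ per edge, so the edges remain summable. A block of size $n$ then contributes $O(\mathcal L^{3ne})$. Thus the sum of the absolute values in (18) is $O(\mathcal L^{3Ne})$, uniformly for $u$ in a horizontal strip with $|u|=O(\mathcal L)$.

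*Transport.* The cutoffs centred at $0$ and at $-\frac12$ differ by $O(1/\mathcal L)$. Combining the two invariances, for $0\le j\le\mathcal L$,
$$
\Psi_{\mathcal L}(u+j+1)\,T(u+j)=\Psi_{\mathcal L}(u+j)+O(\mathcal L^{3Ne-1}).
$$
The product $T^{(j)}=T(u+j-1)\cdots T(u)$ is $O(j^{-3Ne})$. Take $k=\lfloor\varrho\mathcal L\rfloor$ with $0<\varrho<1$, and sum the errors:
$$
\Psi_{\mathcal L}(u)=\Psi_{\mathcal L}(u+k)\,T^{(k)}+O(\varrho^{1-3Ne}). \tag{22}
$$

*Scaling limit.* Fix $\varrho$, let $k\to\infty$, and place each block at $t\simeq kz$. By Stirling's formula:

- $D(s)$ tends to $\tilde\zeta(s)$ as $s\to+\infty$, and to $\tilde\zeta(-s)$ as $s\to-\infty$.
- The one-body factor is asymptotic to $k^{3e}|z|^e|z^2-1|^e\,\tilde r(t')$, where $t'=t\,\mathrm{sgn}\,z$, times $\tilde\phi_+(t')$ if $|z|>1$ and $\tilde\phi_-(t')$ if $|z|<1$.
- $A-1\simeq-2\nu/(k(z-1))$, so only the terms of Lemma 2 linear in $A-1$ survive.

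The bounds above show that small neighbourhoods of $z=0,\pm1$, and of $z=\pm z'$ for two blocks, contribute uniformly little. Hence the sums over block positions converge to integrals. The sums inside the blocks are given by (21).

Fold $z<0$ onto $z>0$ by reversing all signs in the block. A block of size $n$ then carries $\alpha_ng_n\tilde J_n^{\tilde\phi_+}$ or $\alpha_ng_n\tilde J_n^{\tilde\phi_-}$, with the measure
$$
-4n\nu\,\frac{z^{ne}\,|z^2-1|^{ne}}{z^2-1}\,\omega(\varrho z)^n\,dz .
$$
The remaining factors form $\tilde\beta$ of the shuffle product of the blocks, ordered by decreasing $z$. The blocks with $z>1$ commute among themselves, and so do those with $z<1$. We therefore obtain two exponentials.

As $\varrho\to0$, Euler's beta integral gives $M_n/g_n$ for the integral over $(0,1)$. For the integral over $(1,\infty)$ it gives
$$
\frac{\Gamma(\frac12+3n\nu)\,\Gamma(1-2n\nu)}{\Gamma(\frac12+n\nu)}=w_n\,\frac{M_n}{g_n}.
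$$
So $k^{-3Ne}\Psi_{\mathcal L}(u+k)\to\tilde\iota_uM$ when first $k\to\infty$ and then $\varrho\to0$. Since $k^{3Ne}T^{(k)}\to\Omega(u)$, the lemma follows from (22). ∎

### 3.4 End of the proof

For generic $\epsilon$, the map $\tilde\iota_u$ is injective at level $N$ except at finitely many $u$ modulo $\mathbb Z$. To see this, divide by $\prod_i\tilde\phi_-(t_i)$, let $u\to i\infty$, and then send all $t_i$ to $i\infty$ together. The limit is the injective homomorphism
$$
p_n\mapsto2\cos(\pi n\nu)\,\big(1+w_ne^{-2\pi in\nu}\big)\tilde J_n .
$$
Hence some maximal minor of $\tilde\iota_u$ is a nonzero trigonometric polynomial in $u$.

Lemma 3, (19) and (7) give
$$
\tilde\iota_{-u}\,\vartheta=\tilde\iota_u\,M\Pi M^{-1}.
$$
This identity is meromorphic in $\epsilon$, so it also holds at $-\epsilon$. By (20) it reads there
$$
\tilde\iota_u\,\vartheta=\tilde\iota_{-u}\,M^\vee\Pi^\vee(M^\vee)^{-1}.
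$$
Injectivity now implies $M^\vee\Pi^\vee(M^\vee)^{-1}=\vartheta M\Pi^{-1}M^{-1}\vartheta$. Comparing with (11),
$$
\Pi^\dagger=(\vartheta Z)\,\Pi\,(\vartheta Z)^{-1},\qquad Z=M(M^\vee)^{-1}.
$$
Thus $\Pi$ is self-adjoint for the form $C(P,\bar P)=(P,\vartheta Z\bar P)$.

Under (10) this form is the Wick pairing (4), with $c_n=2nM_n/M_n^\vee$. Explicitly,
$$
\frac{M_n}{M_n^\vee}=\lambda^n\,(1-2\cos2\pi n\nu)\,\frac{\Gamma(1+n\epsilon_1)\Gamma(1+n\epsilon_2)}{\Gamma(1-n\epsilon_1)\Gamma(1-n\epsilon_2)}\,\frac{\Gamma^2(\frac12+3n\nu)}{\Gamma^2(\frac12+n\nu)},
$$
with $\lambda$ independent of $n$. Replacing $\lambda$ by $\Lambda$ only rescales $C$ at each level. Substituting (10) gives (6), which proves (8) and the Theorem. ∎

### 3.5 Resonance conditions

Relations (1) still allow a separate constant factor at each level. As in [2, 5, 6], these factors are fixed by resonances. In this subsection $m$ is a positive integer.

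At $a=(m-1)/b$, first-order perturbation theory in $\mu'$ requires $\langle P\bar Pe^{a\varphi}\rangle$ to have a pole with residue
$$
-\frac{\pi\mu'}{b}\,\big\langle SP\;S\bar P\;e^{(a-b/2)\varphi}\big\rangle,\qquad S=\frac1{2\pi i}\oint dz\,e^{-b\varphi(z)/2}.
$$
The case of $P$ at level $m=3$ is the condition used in [6].

Some poles collide at $\nu=1/6$, so we work in the two-parameter family, with $G$ defined by (5) and the form $C$ of Section 3.4. The points $a$ and $a-b/2$ become $u_0=(m-1)\epsilon_1-\eta_1$ and $u_1=u_0-\epsilon_2$.

**Proposition.** *Let $\epsilon$ be generic and let $P,\bar P$ have level $N+m$. For every $m$ if $N=0$, and for all but finitely many $m$ for each other $N$,*
$$
\operatorname*{Res}_{u=u_0}G(u;P,\bar P)=\rho_m\,G(u_1;SP,S\bar P),
$$
*where $\rho_m\ne0$ does not depend on $N$.*

*Proof.* We use the standard structure of Fock modules [16]. The module at $u_0$ is generated by $1$ and one vector of level $m$. The operator $S$ kills the submodule generated by $1$ and identifies the quotient with the irreducible module at $u_1$. The matrix $R_{\eta_1}$ has a simple pole at $u_0$. Its residue is an intertwiner, hence a nonzero multiple of $S^{\vee\dagger}R_{\eta_1}(u_1)S$.

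Freeze $m$ variables at $\tau_i^*=(i-\frac12)\epsilon_1$. In (17), no frozen variable can be an argument of $Y_n$. Indeed, the zero $\zeta(-\epsilon_1)=0$ would then force either $\tau_m^*$ to be an argument, where $\phi_+=0$, or $-\tau_1^*$, where $r_1=0$.

The other arguments of $Y_n$ acquire a factor $\prod_y\zeta(t-y)$, where $y$ runs over the $\tau_i^*$ and their negatives. It telescopes to $E(t)\,\phi_+(t;u_1)/\phi_+(t;u_0)$, with the even function
$$
E(t)=\frac{t^2-(\tau_m^*-\epsilon_3)^2}{t^2-(\tau_m^*-\epsilon_2)^2}\prod_y\Big(1-\frac{\epsilon_2^2}{(t-y)^2}\Big).
$$
So freezing and dividing by $\prod E(t_i)$ intertwines $\ell_1$ and $\ell_2$ at $u_0$ and $u_1$. Therefore
$$
\iota_{u_0}(P)(\tau^*,t)=\mathrm{const}\cdot\prod_iE(t_i)\;\iota_{u_1}(SP)(t).
$$
The constant is nonzero, since for $P=p_1^m$ exactly one term survives on the left.

Take the base point $(\tau^*,\tau)$ in (18) and sum over signs first. For the variables $\tau_i^*+d_i$, the zeros of $B_1$, $D$ and $H$ impose $0\le d_1\le\dots\le d_m\le0$. Next, $D(s)=\prod_{j\ge1}\zeta(s-j)\zeta(-s-j)$ gives
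$$
E(t)\,H(t\pm u_0)\prod_yD(t-y)=\tilde E(t)\,H(t\pm u_1),\qquad\tilde E(t)=\prod_{j\in\mathbb Z}E(t+j).
$$
With $\hat S=\Omega(u_1)S\,\Omega(u_0)^{-1}$, Lemma 3 now yields
$$
\tilde\iota_{u_0}(P)(\tau^*,\tau)=\kappa_m\prod_i\tilde E(\tau_i)\;\tilde\iota_{u_1}\big(M\hat SM^{-1}P\big)(\tau),
$$
with $\kappa_m\ne0$ independent of $N$.

The trigonometric data in this identity are unchanged by $\epsilon\to-\epsilon$. By Section 3.4, $\tilde\iota_{u_1}$ is injective at level $N$ for all but finitely many $m$. For those $m$ we get $\hat S^\vee\propto Z\hat SZ^{-1}$.

Finally, (7) and (11) give $\operatorname{Res}\bar\Omega\propto\vartheta\,\hat S^{\vee\dagger}\vartheta\,\bar\Omega(u_1)S$. Hence
$$
\operatorname{Res}G\propto\big(\hat S^\vee Z\,\Omega(u_0)P,\ \vartheta\bar\Omega(u_1)S\bar P\big)\propto G(u_1;SP,S\bar P).
$$
All the constants are independent of $N$. ∎

Rescaling level $N$ by $\lambda_N$ preserves this structure only if $\lambda_{N+m}=\lambda_N\lambda_m$ for large $m$, that is, only if $\lambda_N=\lambda_1^N$. So $\Lambda$ is the only normalization left, and levels two and three give (9).

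## 4 Application to perturbed conformal field theories

For $b=i\beta$ and $\beta^2=p/p'$, the quantum group restriction of the BD model is the minimal model $\mathcal M_{p/p'}$ perturbed by $\Phi_{12}$ [1, 17]. Put $\xi=p/(p'-p)$, and let $M$ now denote the kink mass, so that $m=2M\sin\frac{\pi\xi}{3\xi+6}$. The dictionary of [5, 6] turns (5) into the prediction
$$
\frac{\langle0_s|L_{-\lambda}\bar L_{-\lambda'}\Phi_{lk}|0_s\rangle}{\langle0_s|\Phi_{lk}|0_s\rangle}
=C\big(\Omega(a)L_{-\lambda}1,\ \bar\Omega(a)L_{-\lambda'}1\big),\qquad a=i\Big(\frac{l-1}{2\beta}-\frac{k-1}2\beta\Big).
$$
Here $\lambda,\lambda'$ are any partitions, $|0_s\rangle$ is a ground state, the generators are $L_{-n}(a,Q)$, and
$$
\frac{b^2}h=-\frac\xi{3\xi+6},\qquad\frac2h=\frac{2\xi+2}{3\xi+6},\qquad
\Lambda=\left[\frac{\pi M\,\Gamma\big(1+\frac{2\xi+2}{3\xi+6}\big)}{\sqrt3\,\Gamma(\frac13)\,\Gamma\big(\frac\xi{3\xi+6}\big)}\right]^2 .
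$$
The right-hand side is understood as a limit in $a$. Resonant fields, for which this limit is singular or ambiguous, need a separate subtraction. The $\Phi_{21}$ perturbation follows from $\xi\to-1-\xi$.

## 5 Conclusion

Formulas (5) and (6) solve the BD reflection relations at every level, with no diagonalizing basis. All the dependence on $a$ lies in two products of finite rational matrices, and the remaining data are the numbers $c_n$.

Two points remain open. We have not proved that this is the only minimal solution at the matrix levels. Among the resonances we have examined only those linear in $\mu'$, and compared the constants $\rho_m$ with their physical values only at levels two and three.

Trigonometric reflection matrices also appear in the free field construction of form factors [18]. It is natural to expect that $M\Omega$ identifies those form factors with the conformal descendents.

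## Appendix: proof of the summation formula (21)

Call the left-hand side $\hat J_n$. It converges by the tree bound of Lemma 2.

**Proportionality.** Consider symmetric rational functions of $e^{2\pi it_1},\dots,e^{2\pi it_n}$ with three properties:

- Their only poles are on the diagonals, and are at most double.
- They vanish on wheels, where $(t_{12},t_{23},t_{31})$ is a permutation of $(\epsilon_1,\epsilon_2,\epsilon_3)$ modulo $\mathbb Z$.
- When any subset of the variables is shifted to $+i\infty$ or to $-i\infty$, the two limits exist and agree.

By [15], for generic parameters these functions form the commutative algebra freely generated by the $\tilde K_n$. The limits define a coproduct for which $\tilde K(z)$ is group-like. So a function whose limits vanish for all nonempty proper subsets is a multiple of $\tilde J_n$.

The sum $\hat J_n$ is periodic and symmetric. Its poles are at most triple, hence at most double by symmetry. Its limits vanish by the tree bound.

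At a wheel, the three differences in any term are $\epsilon_k+d_k'$ with $\sum d_k'=0$. If some $d_k'<0$, a factor $D$ vanishes. Otherwise all $d_k'=0$, and $J_n$ vanishes, since every ordering of the three variables contains a zero of $\zeta$. Thus $\hat J_n=\rho\,g_n\tilde J_n$ for some function $\rho(\epsilon)$, and we must show that $\rho=1$.

**Evaluation on strings.** Let $\chi_k$ be evaluation at $t_i=i\epsilon_k$, followed by division by $\prod_{i>j}\tilde\zeta(t_{ij})$. It is multiplicative. The $q$-binomial theorem applied to $\tilde K(z)$ gives
$$
\chi_k(\tilde J_n)=\frac{\sin\pi n\epsilon_1}{\sin\pi n\epsilon_k}\Big(\frac{\sin\pi\epsilon_k}{\sin\pi\epsilon_1}\Big)^n .
$$
Therefore $g_n\chi_k(\tilde J_n)=g_n^{(k)}$, where $g_n^{(k)}$ is $g_n$ with $\epsilon_1\leftrightarrow\epsilon_k$. For each $k=1,2,3$ we obtain
$$
\rho=\frac1{g_n^{(k)}}\sum_{0=d_1\le\dots\le d_n}J_n(t)\prod_{i>j}\prod_{l=1}^3\frac{t_{ij}\,\Gamma(t_{ij}+\epsilon_l)}{\Gamma(1+t_{ij}-\epsilon_l)},\qquad t_i=i\epsilon_k+d_i . \tag{23}
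$$

**The function $\rho$ is entire.** The possible poles of (23) lie on two kinds of lines.

A line $r\epsilon_k+\epsilon_l\in\mathbb Z$, with $r\ge2$ and $l\ne k$, is not polar in the $l$-th representation.

A line $\epsilon_l=\mathrm{const}$ is not polar in the $l$-th representation if the constant is positive, nor in the other two if it is negative. On $\epsilon_l=0$, take $k\ne l$. Each term has at most $n-1$ simple poles, one for each equality $d_i=d_{i+1}$. They are cancelled, because the recursion for $J_n$ shows that it is divisible by $(\epsilon_1\epsilon_2\epsilon_3)^{n-1}$.

On $\epsilon_l=0$ only the term $d=0$ survives. In that term $J_n=\epsilon_k^{n-1}\prod_{i>j}\zeta(t_{ij})$, which gives $\rho=1$ on this line.

**Growth.** Fix $\epsilon_1>0$ and take $k=1$. Let $R=|\epsilon_2|\to\infty$, with $\epsilon_2$ at a fixed distance from the points $r\epsilon_1+\frac1n\mathbb Z$, $|r|\le n$. Write the summand of (23) as $J_n/\prod_{i>j}\zeta(t_{ij})$ times $\prod_{i>j}\psi(t_{ij})$, where by Stirling's formula
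$$
\psi(s)=\prod_l\frac{\Gamma(1+s+\epsilon_l)}{\Gamma(1+s-\epsilon_l)}=O\Big(\Big|\frac{s^2}{(s+\epsilon_2)(s+\epsilon_3)}\Big|^{\epsilon_1}\Big).
$$
As in Lemma 2, $J_n/\prod\zeta$ is a sum over connected graphs. The edge weights are now $\zeta(-s)/\zeta(s)-1$ and $K_2(s)/\zeta(s)-1$, and both are $O\big(R^2/|(s+\epsilon_2)(s+\epsilon_3)|\big)$.

The sum in (23) is therefore polynomially bounded in $R$, and so is $1/g_n$. Hence $\rho$ is a polynomial in $\epsilon_2$.

On the line $\epsilon_3=\bar\epsilon_2$, the function $\psi$ is bounded and each tree edge sums to $O(R)$. The sum is then $O(R^{n-1})$, while $|g_n|$ is of exact order $R^{n-1}$. So $\rho$ is independent of $\epsilon_2$, and equals its value $1$ at $\epsilon_2=0$. ∎

For $n=2$, (21) reduces to Dougall's summation.
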